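\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{keylemma}{Key Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Brownian motion with weakly form-bounded drift]{Brownian motion with weakly form-bounded drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinzebulatov and Semenov proved that the Feller process associated with $-\Delta+b\cdot\nabla$, where $b$ is a weakly form-bounded vector field on $\mathbb R^d$, $d\geq 3$, solves $dX(t)=-b(X(t))dt+\sqrt2\,dW(t)$ from every starting point. We give a short proof of their theorem, with the same range of form-bounds. It rests on one occupation estimate, which we derive from a pointwise inequality for the Gaussian kernel.
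\end{abstract}

\maketitle

Throughout, $\langle f\rangle$ is the integral of $f$ over $\mathbb R^d$ against the Lebesgue measure $\mathcal L^d$, $\|\cdot\|_p$ is the norm of the real space $L^p=L^p(\mathbb R^d)$, and $W^{1,2}$ is the Sobolev space. Continuous functions on $\mathbb R^d$ that vanish at infinity form the space $C_\infty$ (with the $\sup$-norm), and those of compact support form $C_c$. We write $p':=p/(p-1)$.

\medskip

\textbf{1.~}This note concerns the stochastic differential equation (SDE)
\begin{equation}
\label{sde}
X(t)=x-\int_0^t b(X(s))ds+\sqrt2\,W(t),\qquad t\geq 0,
\end{equation}
in $\mathbb R^d$, $d\geq3$, with a singular Borel drift $b$. Weak existence and uniqueness in law go back to Portenko \cite{P} for $|b|\in L^p+L^\infty$, $p>d$, and to Bass and Chen \cite{BC} for the Kato class. Kinzebulatov and Semenov \cite{KS} obtained weak existence in the following larger class, which also admits $|b|\in L^d$ and $b(x)=c|x|^{-2}x$ with small $|c|$.

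\begin{definition*}
Let $0<\delta<1$. A vector field $b$ with $|b|\in L^1_{\loc}$ is called \textit{weakly form-bounded}, $b\in\mathbf F^{\scriptscriptstyle 1/2}_\delta$, if for some $\lambda>0$
$$
\big\||b|^{\frac12}(\lambda-\Delta)^{-\frac14}\big\|_{L^2\to L^2}\leq\sqrt\delta .
$$
\end{definition*}

The standing hypothesis is
\begin{equation}
\label{hyp}
b\in\mathbf F^{\scriptscriptstyle 1/2}_\delta,\qquad m_d\delta<\frac{4(d-2)}{(d-1)^2},\qquad\text{where } m_d:=\pi^{\frac12}(2e)^{-\frac12}d^{\frac d2}(d-1)^{\frac{1-d}2}.
\end{equation}
Regularize the drift by $b_n:=\gamma_{\varepsilon_n}\ast(\mathbf 1_{\{|x|\leq n,\,|b|\leq n\}}b)$, with $\gamma_\varepsilon$ the Friedrichs mollifier, and put $\Lambda_n:=-\Delta+b_n\cdot\nabla$, $D(\Lambda_n)=(1-\Delta)^{-1}C_\infty$. The Feller semigroup $e^{-t\Lambda}\equiv e^{-t\Lambda_{C_\infty}(b)}$ attached to $b$ is defined by
\begin{equation}
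\label{def}
e^{-t\Lambda}f:=\lim_n e^{-t\Lambda_n}f\quad\text{in }C_\infty,\qquad f\in C_\infty,\ t\geq0 .
\end{equation}
Under \eqref{hyp}, and for suitable $\varepsilon_n\downarrow0$, this limit exists and is a strongly continuous semigroup of positive contractions \cite[Theorem 2 and the remarks after it]{Ki}, \cite[Sect.\,5]{KS2}.

\medskip

\textbf{2.~}Let $\bar\Omega$ be the space of right-continuous paths with left limits in $\bar{\mathbb R}^d=\mathbb R^d\cup\{\infty\}$, absorbed at $\infty$, and let $\Omega:=C([0,\infty[,\mathbb R^d)\subset\bar\Omega$, with the topology of locally uniform convergence. The coordinate process $X$ generates the filtrations $\mathcal F_t$ on $\bar\Omega$ and $\mathcal G_t$ on $\Omega$. Like every Feller semigroup, $e^{-t\Lambda}$ is the transition semigroup of a Markov family $\{\mathbb P_x\}$ on $(\bar\Omega,\mathcal F_\infty)$. We write $\mathbb E_x$ for the expectations.

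\begin{theorem}[{\cite[Theorem 1]{KS}}]
\label{mainthm}
Suppose that $d\geq3$ and \eqref{hyp} holds. Then, for each $x\in\mathbb R^d$:

\smallskip

{\rm(\textit{i})} $\mathbb P_x(\Omega)=1$, so that $\mathbb P_x$ may be regarded as a measure on $(\Omega,\mathcal G_\infty)$;

\smallskip

{\rm(\textit{ii})} $\mathbb E_x\int_0^t|b(X(s))|ds<\infty$ for all $t>0$;

\smallskip

{\rm(\textit{iii})} $(\Omega,\mathcal G_t,\mathbb P_x)$ carries a $d$-dimensional Brownian motion $W$ for which \eqref{sde} holds $\mathbb P_x$ a.s.
\end{theorem}

The proof in \cite{KS} imports from \cite{Ki} the $L^p$ theory of $\Lambda$: a factorization of the resolvent through Bessel potential spaces, followed by the Sobolev embedding, and the $L^p\to C_\infty$ smoothing of the semigroup. A polynomial weight is then commuted through the factors. After that, non-explosion, the martingale problem, the absence of jumps and the moment bounds are established one at a time. Versions of this factorization also underlie the later work on stable noise \cite{KM,KY} and on Morrey drifts \cite{Ki2,JKY}; see the survey \cite{Ki3}.

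The proof below uses none of this machinery. It differs in three ways.

1) The weight is exponential. It is then absorbed \textit{pointwise} by the kernel of $(\mu-\Delta)^{-1}$ at the cost of increasing $\mu$, and no commutators arise.

2) The resolvent is bounded at a point by H\"older's inequality for the measure $V(y)dy$, where $V$ is $|b_n|$ plus the right-hand side of the equation. This replaces the factorization and the embedding.

3) We work with continuous paths from the start, and one estimate gives (\textit{i}), (\textit{ii}) and (\textit{iii}).

Apart from textbook facts, we use only the definition \eqref{def} of the process. It enters once, to identify a limit point with $\mathbb P_x$.

\begin{remark}
Several ingredients are borrowed. The Key Lemma below is a counterpart of the weighted estimates of \cite[Lemma A]{KS}, with a different proof. The unweighted form of the gradient bound in \eqref{kernel} and the inequality \eqref{Lp} are in \cite{Ki}, where the latter is deduced, following ideas in \cite{LS}, from the Stroock--Varopoulos inequality. We reprove them. Measuring the drift term in an $L^p$ space weighted by a power of the drift is explicit in \cite{KY}. The passage from occupation estimates to weak solutions by compactness is Krylov's method \cite[Ch.\,2]{Kr}, applied to other critical drifts in \cite{RZ,KM2,JKY}. Characteristic functions serve to recognize the driving noise in \cite{CW,KM,KY}.
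\end{remark}

\section{Preliminaries}

Put $A:=(\lambda-\Delta)^{\frac12}$, $D(A)=W^{1,2}$. For a function or a vector field $f$, let $N(f)\in[0,\infty]$ be the least constant such that
$$
\langle|f|\varphi^2\rangle\leq N(f)\langle\varphi A\varphi\rangle\qquad\text{for all }\varphi\in W^{1,2}.
$$
Then $N$ is homogeneous, subadditive, translation invariant and monotone in $|f|$. Also, $N(f)\leq\lambda^{-\frac12}\|f\|_\infty$, and $N(b)\leq\delta$ by hypothesis. Since $|b_n|\leq\gamma_{\varepsilon_n}\ast|b|$, which is an average of translates of $|b|$, we have
\begin{equation}
\label{bn}
N(b_n)\leq\delta;\qquad\text{moreover,}\quad b_n\in[C_c^\infty]^d,\quad b_n\to b\ \text{ in }[L^1_{\loc}]^d .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{test}
\langle|f|\varphi^2\rangle\leq N(f)\,\|\varphi\|_2\big(\lambda\|\varphi\|_2^2+\|\nabla\varphi\|_2^2\big)^{\frac12}.
\end{equation}

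Let $\mathbb P^n_x$ be the law on $\Omega$ of the solution to \eqref{sde} with the smooth drift $b_n$, and $\mathbb E_x^n$ the expectation. The transition semigroup of this diffusion is $e^{-t\Lambda_n}$. Setting
$$
Z_n(t):=X(t)-x+\int_0^tb_n(X(s))ds,
$$
we have that $Z_n/\sqrt2$ is a $\mathcal G_t$-Brownian motion under $\mathbb P^n_x$. Our weight is
$$
\rho(y):=e^{-|y-x|}.
$$

\begin{keylemma}
There are $p>d-1$, $\mu>0$ and $C<\infty$, depending only on $d,\delta,\lambda$, such that for all $x\in\mathbb R^d$, all $n$ and all $0\leq f\in C_c$
\begin{equation}
\label{key}
\mathbb E_x^n\int_0^\infty e^{-\mu t}f(X(t))dt\leq C\,N(f)^{\frac1{p'}}\langle\rho^pf\rangle^{\frac1p}.
\end{equation}
\end{keylemma}

The appendix contains the complete proof.

\section{Proof of Theorem \ref{mainthm}}

Fix $x$, let $T>0$ be arbitrary, and put $r_k:=\langle\rho^p|b-b_k|\rangle^{\frac1p}$. Taking $\varphi=\sqrt\rho$ in \eqref{test}, we get $\langle\rho|b-b_k|\rangle\leq c:=2\delta(\lambda+\frac14)^{\frac12}\langle\rho\rangle$. Hence, for every $R>0$,
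$$
r_k^p\leq\int_{|y-x|<R}|b-b_k|dy+c\,e^{-(p-1)R},
$$
and so $r_k\to0$ by \eqref{bn}. With $M:=Ce^{\mu T}(2\delta)^{\frac1{p'}}$, the Key Lemma gives
\begin{equation}
\label{diff}
\mathbb E_x^n\int_0^T|b_j-b_k|(X(t))dt\leq M(r_j+r_k)\qquad\text{for all }n,j,k.
\end{equation}

\begin{lemma}
\label{lem1}
$\mathbb P_x(\Omega)=1$, and $\mathbb P_x^n\to\mathbb P_x$ weakly on $\Omega$.
\end{lemma}

\begin{proof}
Let $\omega_\tau(Y):=\sup\{|Y(t)-Y(s)|: s,t\in[0,T],\ |t-s|\leq\tau\}$. By the definition of $Z_n$,
$$
\omega_\tau(X)\leq\omega_\tau(Z_n)+\tau\|b_k\|_\infty+\int_0^T|b_n-b_k|(X(t))dt .
$$
The number $\mathbb E^n_x\omega_\tau(Z_n)$ does not depend on $n$ and tends to $0$ with $\tau$. Thus, by \eqref{diff},
$$
\lim_{\tau\downarrow0}\limsup_n\mathbb E^n_x\omega_\tau(X)\leq Mr_k\qquad\text{for every }k,
$$
so the left-hand side is zero. As $X(0)=x$ and $T$ is arbitrary, $\{\mathbb P^n_x\}$ is tight on $\Omega$, by the modulus of continuity criterion \cite[Theorem 7.3]{B}.

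Let $\mathbb Q$ be a limit point. For $0\leq t_1<\dots<t_l$ and $f_1,\dots,f_l\in C_\infty$,
$$
\mathbb E^n_x\prod_{i=1}^lf_i(X(t_i))=e^{-t_1\Lambda_n}\Big(f_1\,e^{-(t_2-t_1)\Lambda_n}\big(f_2\cdots e^{-(t_l-t_{l-1})\Lambda_n}f_l\big)\Big)(x).
$$
All the semigroups are contractions, so \eqref{def} gives $\mathbb E_{\mathbb Q}\prod_if_i(X(t_i))=\mathbb E_x\prod_if_i(X(t_i))$. Since $C_\infty$ and the constants span $C(\bar{\mathbb R}^d)$, the measures $\mathbb Q$ and $\mathbb P_x$ have the same finite-dimensional distributions. That is, $\mathbb P_x(E)=\mathbb Q(E\cap\Omega)$ for $E\in\mathcal F_\infty$. Finally, $\Omega\in\mathcal F_\infty$, because a right-continuous path lies in $\Omega$ exactly when it is finite and uniformly continuous on the rationals of each bounded interval. So $\mathbb P_x(\Omega)=1$, and $\mathbb P_x$ is the only limit point.
\end{proof}

\begin{lemma}
\label{lem2}
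$\mathbb E_x\int_0^T|b-b_k|(X(t))dt\leq Mr_k$ for every $k$.
\end{lemma}

\begin{proof}
Consider the measure $\nu(E):=\mathbb E_x\int_0^T\mathbf 1_E(X(t))dt$ on $\mathbb R^d$. For $0\leq f\in C_c$, the functional $\int_0^Tf(X(t))dt$ is bounded and continuous on $\Omega$. By Lemma \ref{lem1} we may let $n\to\infty$ in \eqref{key} and \eqref{diff}:
$$
\int fd\nu\leq Ce^{\mu T}N(f)^{\frac1{p'}}\langle\rho^pf\rangle^{\frac1p},\qquad\int|b_j-b_k|d\nu\leq M(r_j+r_k).
$$
Letting $f\uparrow\mathbf 1_U$ in the first bound, we get $\nu(U)\leq Ce^{\mu T}\lambda^{-\frac1{2p'}}\mathcal L^d(U)^{\frac1p}$ for every open $U$. Hence $\nu\ll\mathcal L^d$. A subsequence of $b_j$ converges to $b$ $\mathcal L^d$ a.e., and so $\nu$ a.e. Apply Fatou's Lemma to the second bound.
\end{proof}

By Lemma \ref{lem2}, $\mathbb E_x\int_0^T|b(X(t))|dt\leq T\|b_1\|_\infty+Mr_1<\infty$. Therefore
$$
Z(t):=X(t)-x+\int_0^tb(X(s))ds
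$$
is a $\mathcal G_t$-adapted, $\mathbb P_x$ a.s.\ continuous process starting at $0$. (On the $\mathcal G_t$-measurable null set where $\int_0^t|b(X(s))|ds=\infty$, put $Z(t):=0$.)

\begin{lemma}
\label{lem3}
$W:=Z/\sqrt2$ is a $\mathcal G_t$-Brownian motion under $\mathbb P_x$.
\end{lemma}

\begin{proof}
Take $0\leq s<t\leq T$, $\xi\in\mathbb R^d$ and a continuous $\mathcal G_s$-measurable $\Phi:\Omega\to[-1,1]$. For a process $Y$ on $\Omega$, put
$$
H(Y):=\Phi\,\big(e^{i\xi\cdot(Y(t)-Y(s))}-e^{-(t-s)|\xi|^2}\big).
$$
We have $\mathbb E_x^nH(Z_n)=0$ and $|H(Z_k)-H(Z_n)|\leq|\xi|\int_0^T|b_k-b_n|(X(\tau))d\tau$. By \eqref{diff},
$$
|\mathbb E^n_xH(Z_k)|\leq|\xi|M(r_n+r_k).
$$
The functional $H(Z_k)$ is bounded and continuous on $\Omega$, so Lemma \ref{lem1} yields $|\mathbb E_xH(Z_k)|\leq|\xi|Mr_k$. Then Lemma \ref{lem2} yields $|\mathbb E_xH(Z)|\leq2|\xi|Mr_k$. Letting $k\to\infty$, we obtain $\mathbb E_xH(Z)=0$. The functions $\Phi$ form a multiplicative class generating $\mathcal G_s$, and so
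$$
\mathbb E_x\big[e^{i\xi\cdot(Z(t)-Z(s))}\,\big|\,\mathcal G_s\big]=e^{-(t-s)|\xi|^2}.
$$
Thus $W(t)-W(s)$ is independent of $\mathcal G_s$ and is centred Gaussian with covariance $(t-s)I$.
\end{proof}

Lemmas \ref{lem1}, \ref{lem2} and \ref{lem3} give (\textit{i}), (\textit{ii}) and (\textit{iii}), respectively. This proves Theorem \ref{mainthm}.

\section*{Appendix: Proof of the Key Lemma}

Put $c_p:=\frac{p^2}{4(p-1)}\geq1$. The inequality in \eqref{hyp} says that $m_d\,c_{d-1}\,\delta<1$. Hence we can fix $p>d-1$ and $0<\eta<\frac1d$ such that
$$
\theta:=m\,c_p\,(\delta+\eta)<1,\qquad\text{where }m:=m_d(1-d\eta)^{-\frac12}.
$$
Let $\kappa:=\frac d{d-1}$ and $\mu:=\kappa\lambda+\eta^{-1}$.

Both sides of \eqref{key} are homogeneous of degree one in $f$, and $0<N(f)<\infty$ unless $f=0$. So we may assume that $N(f)=\eta$. Set
$$
V:=|b_n|+f\in C_c,\qquad\|h\|_{r,V}:=\langle V|h|^r\rangle^{\frac1r},
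$$
and note that $N(V)\leq\delta+\eta$. With $g_t(y):=(4\pi t)^{-\frac d2}e^{-\frac{|y|^2}{4t}}$, the convolution kernels of $(\mu-\Delta)^{-1}$ and $A^{-1}$ are, respectively,
$$
G:=\int_0^\infty e^{-\mu t}g_t\,dt,\qquad K:=\pi^{-\frac12}\int_0^\infty t^{-\frac12}e^{-\lambda t}g_t\,dt .
$$

\smallskip

$(\mathbf a)$ \textit{For $y\neq0$,}
\begin{equation}
\label{kernel}
e^{|y|}G(y)\leq\kappa^{\frac d2-1}\int_0^\infty e^{-\lambda t}g_t(y)dt,\qquad e^{|y|}|\nabla G(y)|\leq mK(y).
\end{equation}

Let $\sigma:=\frac{|y|}{2\sqrt t}$ and $a:=\frac1d-\eta>0$. Since $g_t=\kappa^{\frac d2}e^{-\sigma^2/d}g_{\kappa t}$ and $|y|=2\sigma\sqrt t\leq\eta\sigma^2+\eta^{-1}t$,
$$
e^{|y|}e^{-\mu t}g_t(y)\leq\kappa^{\frac d2}e^{-a\sigma^2}e^{-\lambda\kappa t}g_{\kappa t}(y).
$$
Integration in $t$ gives the first bound. For the second, multiply by $\sigma t^{-\frac12}$ before integrating, and use $|\nabla g_t|=\sigma t^{-\frac12}g_t$ and $\sigma e^{-a\sigma^2}\leq(2ea)^{-\frac12}$. The resulting constant is $\kappa^{\frac{d-1}2}\pi^{\frac12}(2ea)^{-\frac12}=m$.

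\medskip

$(\mathbf b)$ \textit{There is $C_0=C_0(d,\delta,\lambda)<\infty$ such that}
\begin{equation}
\label{green}
\|\rho^{-1}G(x-\cdot)\|_{p',V}\leq C_0 .
\end{equation}

The function $\varphi=\sqrt{g_t(x-\cdot)}$ has $\|\varphi\|_2=1$ and $\|\nabla\varphi\|_2^2=\frac d{8t}$. So, by \eqref{test},
$$
\|g_t(x-\cdot)\|_{p',V}\leq\|g_t\|_\infty^{\frac1p}\langle V\varphi^2\rangle^{\frac1{p'}}\leq(4\pi t)^{-\frac d{2p}}(\delta+\eta)^{\frac1{p'}}\Big(\lambda+\frac d{8t}\Big)^{\frac1{2p'}}.
$$
The right-hand side is integrable against $e^{-\lambda t}dt$, because $\frac d{2p}+\frac1{2p'}=\frac12+\frac{d-1}{2p}<1$. Now \eqref{green} follows from the first bound in \eqref{kernel} and Minkowski's inequality.

\medskip

$(\mathbf c)$ \textit{For $0\leq h\in L^\infty$,}
\begin{equation}
\label{Lp}
\|K\ast(Vh)\|_{p,V}\leq c_pN(V)\|h\|_{p,V}.
\end{equation}

Let $w:=K\ast(Vh)$. Then $0\leq w\in W^{1,2}\cap L^\infty$ and $Aw=Vh$. As $p>2$, also $w^{\frac p2},w^{p-1}\in W^{1,2}$. The formula $A=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\lambda t}e^{t\Delta})t^{-\frac32}dt$ shows that, for $\varphi,\psi\in W^{1,2}$,
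$$
\langle\psi A\varphi\rangle=\sqrt\lambda\,\langle\varphi\psi\rangle+\iint J(y-z)\big(\varphi(y)-\varphi(z)\big)\big(\psi(y)-\psi(z)\big)dydz,
$$
where $J:=\frac1{4\sqrt\pi}\int_0^\infty t^{-\frac32}e^{-\lambda t}g_t\,dt\geq0$. For $\alpha,\beta\geq0$, the Cauchy--Schwarz inequality gives
$$
\big(\alpha^{\frac p2}-\beta^{\frac p2}\big)^2=\frac{p^2}4\Big(\int_\beta^\alpha r^{\frac p2-1}dr\Big)^2\leq c_p(\alpha-\beta)(\alpha^{p-1}-\beta^{p-1}).
$$
Since $c_p\geq1$, these two facts yield the Stroock--Varopoulos inequality $\langle w^{\frac p2}Aw^{\frac p2}\rangle\leq c_p\langle w^{p-1}Aw\rangle$. Therefore
$$
\|w\|_{p,V}^p\leq N(V)\langle w^{\frac p2}Aw^{\frac p2}\rangle\leq c_pN(V)\langle w^{p-1}Vh\rangle\leq c_pN(V)\|w\|_{p,V}^{p-1}\|h\|_{p,V}.
$$
As $\|w\|_{p,V}<\infty$, this proves \eqref{Lp}.

\medskip

$(\mathbf d)$ The left-hand side of \eqref{key} equals $u(x)$, where $u:=(\mu+\Lambda_n)^{-1}f$. Since $u\in(1-\Delta)^{-1}C_\infty$, its gradient is bounded and continuous, and
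$$
u=G\ast F,\qquad F:=f-b_n\cdot\nabla u,\qquad|F|\leq f+V|\nabla u|.
$$
Put $h:=\rho|F|/V$ on $\{V>0\}$ and $h:=0$ elsewhere. Then $h$ is bounded and $Vh=\rho|F|$. By $\rho(y)\leq e^{|y-z|}\rho(z)$ and the second bound in \eqref{kernel}, we have $\rho|\nabla u|\leq mK\ast(Vh)$. Hence
$$
h\leq\rho f/V+mK\ast(Vh)\qquad\text{on }\{V>0\}.
$$
Here $V(\rho f/V)^p\leq\rho^pf$, because $f\leq V$. So \eqref{Lp} gives
$$
\|h\|_{p,V}\leq\langle\rho^pf\rangle^{\frac1p}+\theta\|h\|_{p,V}.
$$
The norm $\|h\|_{p,V}$ is finite and $\theta<1$, so the last term can be absorbed on the left. By H\"older's inequality and \eqref{green},
$$
u(x)\leq\big\langle\rho^{-1}G(x-\cdot)\,Vh\big\rangle\leq C_0\|h\|_{p,V}\leq\frac{C_0}{1-\theta}\langle\rho^pf\rangle^{\frac1p}.
$$
This is \eqref{key} with $C=C_0(1-\theta)^{-1}\eta^{-\frac1{p'}}$.\qed

\end{document}
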